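# Orthogonal divided differences, $\widetilde P$-polynomials, and Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux and Pragacz showed that a certain divided difference of type D sends the product of a $\widetilde P$-polynomial and a Schur polynomial either to zero or, up to sign, to another $\widetilde P$-polynomial. We give a short direct proof of their theorem, signs included. It applies Lagrange interpolation to a generating function and needs neither vertex operators nor results in types B and C.

**Contents:** Introduction. 1. Divided differences. 2. Symmetric polynomials. 3. Lagrange interpolation. Appendix: type B. References.

## Introduction

Lagrange's interpolation formula turns an iterated divided difference into a single sum over the nodes. Bernstein–Gel'fand–Gel'fand [BGG] and Demazure [D] attached divided differences to every Weyl group, and the longest of these is again a single sum.

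For the orthogonal groups, Pragacz and Ratajski [PR] introduced the $\widetilde P$-polynomials, which represent Schubert classes of maximal isotropic Grassmannians. Lascoux and Pragacz [LP2] studied their behaviour under the operators

$$
\nabla_k^D(n)=(\partial_\heartsuit\partial_2\cdots\partial_{n-1}\,\partial_1\partial_2\cdots\partial_{n-2})\cdots(\partial_\heartsuit\partial_2\cdots\partial_{n-2k+1}\,\partial_1\partial_2\cdots\partial_{n-2k}). \tag{$*$}
$$

Their main result [LP2, Theorem 11] says that multiplying $\widetilde P_I$ by a suitable Schur polynomial and applying $(*)$ erases prescribed parts of $I$. It is Theorem 7 below.

The only earlier proof known to us is the original one. It first writes $(*)$ as a sum of two operators of type B, using the orthogonality theorem of [PR] and a case analysis. These operators are evaluated by a theorem of [LP1] and by a supplement to it. Both rest on vertex operators, and the supplement also needs a Gysin formula for Schur $P$-functions.

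The present proof uses none of these results. We apply $(*)$ to the generating function of the $\widetilde Q_I=2^{\ell(I)}\widetilde P_I$, in variables $z_1,\ldots,z_\ell$. This gives a sum over the $2k$-element subsets of $\{-1/x_1,\ldots,-1/x_n\}$. Lagrange's formula replaces it by the same sum over the subsets of $\{z_1,\ldots,z_\ell,0\}$, and the theorem is read off from the terms. The node $0$ explains the "extra part" $0$ that appears in the statement of [LP2].

The tools are classical. The generating function is of the kind introduced by Schur [S]. The splitting of $(*)$ in Lemma 2 also occurs in [LP2]. Lemma 4 is a variant of the Exchange Lemma of Krick, Szanto and Valdettaro [KSV], which comes from the symmetric interpolation of Chen and Louck [CL]. We prove it by multiplying by the discriminant and interpolating in one variable at a time, as Hiep and Tu do for a related identity [HT, Section 2]. Residue computations in reciprocal variables were used in [Z] and [WZ] to push forward a Schur polynomial alone. What is added here is the exchange of the variables $x_i$ against those of the generating function (Proposition 5).

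The appendix, which the main proof does not use, obtains in the same way the two results of type B on which the original proof depends.

**NOTATION AND CONVENTIONS.** We fix integers $n$ and $k$ with $0<2k\le n$, and put $r:=2k$ and $\nabla:=\nabla_k^D(n)$.

Operators are written to the right of their arguments, so in a product the leftmost one is applied first.

Let $X=\{x_1,\ldots,x_n\}$, $X'=\{x_1,\ldots,x_r\}$ and $X''=X\smallsetminus X'$. Polynomials in $X$ may have coefficients in any field of characteristic $0$. Those symmetric in $X'$ and in $X''$ form the ring $Sym(r|n-r)$.

For finite sets $B$ and $C$, we put $R(B,C):=\prod_{b\in B,\,c\in C}(b-c)$.

A sign change $\varepsilon\in\{\pm1\}^r$ is *even* if $\varepsilon_1\cdots\varepsilon_r=1$.

A *strict partition* of length $\ell=\ell(I)$ is a sequence of integers $I=(i_1>\cdots>i_\ell>0)$.

## 1. Divided differences

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $s_\heartsuit$ replace $(x_1,x_2)$ by $(-x_2,-x_1)$. These reflections generate the Weyl group of type $D_n$, which acts faithfully on vectors $[v_1,\ldots,v_n]$ by the same rules. The operators in $(*)$ are

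$$
f\,\partial_i:=\frac{f-f^{s_i}}{x_i-x_{i+1}},\qquad f\,\partial_\heartsuit:=\frac{f-f^{s_\heartsuit}}{-x_1-x_2}. \tag{1.1}
$$

The denominators are the simple roots. The corresponding positive roots are $x_i-x_j$ and $-x_i-x_j$ for $i<j$.

Let $W$ be a subgroup generated by simple reflections. Denote by $\Delta_W$ the product of its positive roots and by $w_W$ its longest element, whose length is $\deg\Delta_W$.

**Fact 1** ([D]). *The product $\partial_W$ of the operators (1.1) along any reduced word for $w_W$ is given by*

$$
f\,\partial_W=\sum_{w\in W}(f/\Delta_W)^w .
$$

We recall the reason. Expanding the product gives $f\partial_W=\sum_w c_wf^w$, with uniquely determined rational functions $c_w$. Only one term of the expansion involves $w_W$, and its coefficient is $(1/\Delta_W)^{w_W}$. By the braid relations, the word may be made to end with any simple reflection of $W$. Hence $f\partial_W$ is $W$-invariant, so $c_{wv}=c_w^{\,v}$, and this determines all the coefficients.

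Now let $W'\subset W$ be two such subgroups. Take a word $v$ with $\deg(\Delta_W/\Delta_{W'})$ letters such that $w_{W'}v=w_W$, and let $\partial_v$ be the corresponding product of operators. Then $\partial_{W'}\partial_v=\partial_W$. A $W'$-invariant polynomial $f$ equals $(f\Delta_{W'}/|W'|)\,\partial_{W'}$, so

$$
f\,\partial_v=\sum_{w\in W'\backslash W}\bigl(f\,\Delta_{W'}/\Delta_W\bigr)^w. \tag{1.2}
$$

**Lemma 2.** *One has $\nabla=\nabla'\nabla''$, where $\nabla'$ preserves $Sym(r|n-r)$ and, for $f$ in this ring,*

$$
f\,\nabla'=\sum_\varepsilon\Bigl(\frac{f}{\prod_{i<j\le r}(-x_i-x_j)}\Bigr)^{\varepsilon},\qquad f\,\nabla''=\sum_\sigma\Bigl(\frac f{R(X',X'')}\Bigr)^{\sigma}. \tag{1.3}
$$

*Here $\varepsilon$ runs over the even sign changes of $X'$, and $\sigma$ over permutations of $X$ carrying $X'$ once to each $r$-element subset.*

*Proof.* The word $(*)$ consists of $r$ rows. Row $a$ is $\partial_\bullet\partial_2\cdots\partial_{n-a}$ and has $n-a$ letters, where $\bullet=\heartsuit$ for odd $a$ and $\bullet=1$ for even $a$. Call its first $r-a$ letters its *head*, and the rest, $\partial_{r-a+1}\cdots\partial_{n-a}$, its *tail*.

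This tail involves only the $x_j$ with $j>r-a$, while the heads of later rows involve only those with $j\le r-a$. They therefore commute, and $\nabla=\nabla'\nabla''$, where $\nabla'$ is the product of the heads and $\nabla''$ that of the tails.

Read as reflections, the first two heads send $[v_1,\ldots,v_r]$ to $[v_3,\ldots,v_r,-v_2,-v_1]$. So all the heads, with $\binom r2$ letters in total, send it to $[-v_r,\ldots,-v_1]$. The longest element of $\mathfrak S_r$ reverses the vector. That of the Weyl group $\mathfrak D_r$ of type $D_r$ negates it, since $r$ is even. Thus (1.2) applies to $\mathfrak S_r\subset\mathfrak D_r$ and gives the assertions about $\nabla'$.

The tails have $r(n-r)$ letters in total and send $[v_1,\ldots,v_n]$ to $[v_{r+1},\ldots,v_n,v_1,\ldots,v_r]$. Thus (1.2) applies to $\mathfrak S_r\times\mathfrak S_{n-r}\subset\mathfrak S_n$ and gives the formula for $\nabla''$. ∎

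## 2. Symmetric polynomials

Fix integers $0\le\alpha_1\le\cdots\le\alpha_r\le n-r$, and put

$$
p_j:=n-j-\alpha_j,\qquad\text{so that}\qquad n-1\ge p_1>\cdots>p_r\ge0. \tag{2.1}
$$

The Schubert polynomial $Y_\alpha$ indexed by $\alpha=[\alpha_1,\ldots,\alpha_r]$ is the Schur polynomial in $X'$ of the partition $(\alpha_r,\ldots,\alpha_1)$. Since $\alpha_j+j-1=n-1-p_j$, this means

$$
Y_\alpha=\frac{\det\bigl(x_i^{\,n-1-p_j}\bigr)_{1\le i,j\le r}}{\prod_{i<j\le r}(x_j-x_i)}. \tag{2.2}
$$

Let $E(z):=\prod_{i=1}^n(1+x_iz)=\sum_i e_iz^i$. Following [PR], put

$$
\widetilde Q_{i,j}:=e_ie_j+2\sum_{q=1}^j(-1)^qe_{i+q}e_{j-q}. \tag{2.3}
$$

For a strict partition $I$, completed by a zero if its length is odd, $\widetilde Q_I$ is the Pfaffian of the skew-symmetric matrix with entries $\widetilde Q_{i_a,i_b}$ for $a<b$. Finally, $\widetilde P_I:=2^{-\ell(I)}\widetilde Q_I$.

For a sequence of variables $Z=(z_1,\ldots,z_\ell)$, define

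$$
G(Z):=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}\ \prod_{j}E(z_j). \tag{2.4}
$$

Note that $G(z_1,\ldots,z_\ell,0)=G(Z)$. When taking coefficients, we expand each fraction in (2.4) as $1+2\sum_{q\ge1}(-z_j/z_i)^q$.

**Lemma 3.** *If $I$ is a strict partition of length $\ell$, then $\widetilde Q_I$ is the coefficient of $z_1^{i_1}\cdots z_\ell^{i_\ell}$ in $G(Z)$.*

*Proof.* By (2.3), $\widetilde Q_{i,j}$ is the coefficient of $z_1^iz_2^j$ in $G(z_1,z_2)$. For an even number of variables, Schur's identity ([S]; see also [M, III.8]) states that

$$
\prod_{a<b}\frac{z_a-z_b}{z_a+z_b}=\operatorname{Pf}\Bigl(\frac{z_a-z_b}{z_a+z_b}\Bigr).
$$

Hence $G(Z)=\operatorname{Pf}\bigl(G(z_a,z_b)\bigr)$. In each term of this Pfaffian the factors have disjoint variables, so the coefficient is $\operatorname{Pf}(\widetilde Q_{i_a,i_b})$.

For odd $\ell$, apply this to $(i_1,\ldots,i_\ell,0)$. Taking the coefficient of $z_{\ell+1}^0$ amounts to setting $z_{\ell+1}=0$, which gives back $G(Z)$. ∎

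## 3. Lagrange interpolation

In the next lemma, $r$ may be any positive integer.

**Lemma 4.** *Let $U=U_1\sqcup U_2$ be a set of $N$ elements of a field of characteristic $0$. Let $H$ be a symmetric polynomial in $r$ variables over this field, of degree at most $N-2r$ in each variable. Then*

$$
\sum_{B\subseteq U_1,\ |B|=r}\frac{H(B)}{R(B,U\smallsetminus B)}=(-1)^r\sum_{B\subseteq U_2,\ |B|=r}\frac{H(B)}{R(B,U\smallsetminus B)}.
$$

*Proof.* For $b\in U$, put $\mu(b):=1/R(b,U\smallsetminus b)$. Let $g$ be a polynomial of degree at most $N-2$. The coefficient of $u^{N-1}$ in Lagrange's formula $g(u)=\sum_{b\in U}g(b)\mu(b)R(u,U\smallsetminus b)$ gives

$$
\sum_{b\in U_1}g(b)\mu(b)=-\sum_{b\in U_2}g(b)\mu(b). \tag{3.1}
$$

The polynomial $F:=H\prod_{i\ne j}(u_i-u_j)$ has degree at most $N-2$ in each of its variables $u_i$. Apply (3.1) to each variable in turn. The sum of $F(b_1,\ldots,b_r)\,\mu(b_1)\cdots\mu(b_r)$ over $U_1^r$ is then $(-1)^r$ times its sum over $U_2^r$.

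The summand vanishes if two of the $b_i$ coincide. Otherwise it equals $H(B)/R(B,U\smallsetminus B)$, where $B=\{b_1,\ldots,b_r\}$. Dividing by $r!$ gives the lemma. ∎

Let $Z=(z_1,\ldots,z_\ell)$ be indeterminates, and put

$$
z_{\ell+1}:=0,\qquad Z^+:=(z_1,\ldots,z_{\ell+1}),\qquad A(u_1,\ldots,u_r):=\det\bigl(u_i^{\,p_j}\bigr)_{1\le i,j\le r}.
$$

Subsets of $Z^+$ are always listed in increasing order of their indices. We write $s(B)$ for the sum of the indices of the elements of $B\subseteq Z^+$.

**Proposition 5.** *One has*

$$
G(Z)\,Y_\alpha\,\nabla=\sum_{B\subseteq Z^+,\ |B|=r}(-1)^{s(B)}\,2^{|B\cap Z|}\,A(B)\,G(Z^+\smallsetminus B). \tag{3.2}
$$

**Example 6.** Take $n=r=\ell=2$. Then $Y_\alpha=1$, $\nabla=\partial_\heartsuit$ and $A=u_1-u_2$, and (3.2) reads

$$
G(z_1,z_2)\,\partial_\heartsuit=-4(z_1-z_2)+2z_1E(z_2)-2z_2E(z_1).
$$

Both sides equal $-2(z_1-z_2)(1+x_1x_2z_1z_2)$.

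*Proof of the proposition.* Put $d:=n+\ell+1-2r$ and

$$
h(u_1,\ldots,u_r):=\frac{A(u_1,\ldots,u_r)\prod_{i=1}^r\prod_{z\in Z}(u_i+z)}{\prod_{i<j}(u_j^2-u_i^2)},\qquad H:=\sum_{\varepsilon\text{ even}}h(\varepsilon_1u_1,\ldots,\varepsilon_ru_r).
$$

**1.** *$H$ is a symmetric polynomial of degree at most $d$ in each $u_i$.*

Since $h$ is symmetric, $H$ is invariant under permutations and even sign changes. All its terms have the same denominator $\delta=\prod_{i<j}(u_j^2-u_i^2)$. The polynomial $H\delta$ changes sign under each reflection $u_i\leftrightarrow\pm u_j$, so it is divisible by $\delta$. By (2.1), the quotient has degree at most $(n-1)+\ell-2(r-1)=d$ in each variable. (If $d<0$, this says that $H=0$.)

**2.** *The left side of (3.2) as a sum over subsets.*

Put $\xi:=x_1\cdots x_r$ and $K:=\prod_{i\le r}\prod_{z\in Z}(1+x_iz)$, so that $G(Z)/K$ does not involve $X'$. By (2.2),

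$$
\frac{K\,Y_\alpha}{\prod_{i<j\le r}(-x_i-x_j)}=\frac{K\,\det\bigl(x_i^{\,n-1-p_j}\bigr)}{\prod_{i<j\le r}(x_i^2-x_j^2)}=\xi^{d}\,h(1/x_1,\ldots,1/x_r). \tag{3.3}
$$

For the last equality, extract $\xi^\ell$ from $K$, $\xi^{n-1}$ from the determinant, and $\xi^{2r-2}$ from the denominator.

Let $t_i:=-1/x_i$, and put

$$
T:=\{t_1,\ldots,t_n\},\qquad T':=\{t_1,\ldots,t_r\},\qquad U:=T\sqcup Z^+.
$$

Even sign changes fix $\xi$, and changing all $r$ signs is an even sign change. So (1.3) and (3.3) give

$$
G(Z)\,Y_\alpha\,\nabla'=\frac{G(Z)}{K}\,\xi^d\,H(T').
$$

We have $1+x_iz=-x_i(t_i-z)$ for all $z\in Z^+$, including $z=0$, and $x_i-x_j=x_ix_j(t_i-t_j)$. As $r$ is even, it follows that

$$
K=\xi^{\ell+1}R(T',Z^+),\qquad R(X',X'')=\xi^{n-2r}e_n^{\,r}\,R(T',T\smallsetminus T'). \tag{3.4}
$$

Thus $K\,R(X',X'')=\xi^de_n^{\,r}R(T',U\smallsetminus T')$. Since $G(Z)/e_n^{\,r}$ is symmetric in $X$, the formula for $\nabla''$ in (1.3) yields

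$$
G(Z)\,Y_\alpha\,\nabla=\frac{G(Z)}{e_n^{\,r}}\sum_{B\subseteq T,\ |B|=r}\frac{H(B)}{R(B,U\smallsetminus B)}. \tag{3.5}
$$

**3.** *The exchange.*

We have $d=|U|-2r$, and $r$ is even. By Step 1 and Lemma 4, the condition $B\subseteq T$ in (3.5) may be replaced by $B\subseteq Z^+$. For such a $B$, write $C:=Z^+\smallsetminus B$. Using $e_nR(b,T)=E(b)$ and $G(Z)=G(Z^+)$, we obtain

$$
G(Z)\,Y_\alpha\,\nabla=\sum_{B\subseteq Z^+,\ |B|=r}\frac{G(Z^+)}{\prod_{b\in B}E(b)}\cdot\frac{H(B)}{R(B,C)}. \tag{3.6}
$$

**4.** *The terms of (3.6).*

Let $B=(b_1,\ldots,b_r)$; note that $\delta(B)\neq0$. A nontrivial even sign change affects at least two entries of $B$, hence some $b\in Z$. The corresponding term of $H(B)$ contains the factor $-b+b$ and vanishes. Therefore $H(B)=h(B)$.

For $b=0$, the product $\prod_{z\in Z}(b+z)$ equals $\prod_{z\in Z^+\smallsetminus b}(b+z)$. For $b\in Z$ it is twice the latter, since it contains $b+b$ in place of $b+0$. Consequently,

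$$
\frac{H(B)}{R(B,C)}=2^{|B\cap Z|}\,A(B)\prod_{i<j}\frac{b_j+b_i}{b_j-b_i}\ \prod_{b\in B,\ c\in C}\frac{b+c}{b-c}.
$$

The fractions on the right cancel those factors $(z_i-z_j)/(z_i+z_j)$ of $G(Z^+)$ that involve an element of $B$. A sign $-1$ remains for each pair $i<j$ with $z_j\in B$, and there are $s(B)-r$ such pairs. What is left of $G(Z^+)/\prod_{b\in B}E(b)$ is $G(C)$. Since $r$ is even, (3.6) agrees with (3.2) term by term. ∎

We can now prove [LP2, Theorem 11]. The hypothesis $i_1\le n-1$ made there is not needed.

**Theorem 7.** *Let $0<2k\le n$ and $0\le\alpha_1\le\cdots\le\alpha_{2k}\le n-2k$. Let $I=(i_1,\ldots,i_\ell)$ be a strict partition, and put $i_{\ell+1}:=0$. If one of the numbers*

$$
n-1-\alpha_1,\quad n-2-\alpha_2,\quad\ldots,\quad n-2k-\alpha_{2k}
$$

*does not occur in $(i_1,\ldots,i_{\ell+1})$, then $\widetilde P_I\,Y_\alpha\,\nabla_k^D(n)=0$. If they all occur, then*

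$$
\widetilde P_I\,Y_\alpha\,\nabla_k^D(n)=(-1)^s\,\widetilde P_J,
$$

*where $s$ is the sum of their positions in $(i_1,\ldots,i_{\ell+1})$, and $J$ consists of the remaining parts of $I$.*

The position $\ell+1$ enters $s$ exactly when $\alpha_{2k}=n-2k$, so this is the sign given in [LP2].

**Example 8.** Take $n=7$, $k=2$, $I=(6,5,4,3,2,1)$ and $\alpha=[1,1,1,3]$. The numbers $5,4,3,0$ occupy positions $2,3,4,7$. Hence $s=16$ and the image is $\widetilde P_{(6,2,1)}$, in agreement with [LP2, Example 12].

*Proof of the theorem.* Take the coefficient of $z_1^{i_1}\cdots z_\ell^{i_\ell}$ in (3.2). Since $\nabla$ acts only on $X$, the left side gives $\widetilde Q_IY_\alpha\nabla$ by Lemma 3.

On the right, consider the term of $B=(z_{m_1},\ldots,z_{m_r})$. Its factors $A(B)$ and $G(Z^+\smallsetminus B)$ have disjoint variables. The factor $A(B)$ contributes the coefficient of $u_1^{i_{m_1}}\cdots u_r^{i_{m_r}}$ in the polynomial $A$. This holds also when $m_r=\ell+1$, because setting $u_r=0$ extracts the coefficient of $u_r^0$.

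The sequences $(i_{m_1},\ldots,i_{m_r})$ and $(p_1,\ldots,p_r)$ are both strictly decreasing. So this coefficient is $1$ if they are equal, and $0$ otherwise.

If some $p_j$ is missing from $(i_1,\ldots,i_{\ell+1})$, no term contributes. Otherwise exactly one does. For that term $s(B)=s$ and $|B\cap Z|=\ell(I)-\ell(J)$, while $G(Z^+\smallsetminus B)$ contributes $\widetilde Q_J$ by Lemma 3. Thus

$$
\widetilde Q_I\,Y_\alpha\,\nabla=(-1)^s\,2^{\ell(I)-\ell(J)}\,\widetilde Q_J,
$$

and division by $2^{\ell(I)}$ gives the theorem. ∎

## Appendix: type B

Here $r$ is any integer with $1\le r\le n$. Put

$$
f\,\partial_0:=\frac{f-f(-x_1,x_2,\ldots,x_n)}{-x_1},\qquad \nabla_r^B(n):=(\partial_0\partial_1\cdots\partial_{n-1})\cdots(\partial_0\partial_1\cdots\partial_{n-r}).
$$

The next statement combines Fact 4 of [LP2], which comes from [LP1], with Theorem 9 of [LP2].

**Theorem 9.** *Let $0\le\alpha_1\le\cdots\le\alpha_r\le n-r+1$, and now put $p_j:=n+1-j-\alpha_j$. Let $I$ be a strict partition of length $\ell$, and append $i_{\ell+1}=0$ to it if $n+\ell$ is odd. If all the $p_j$ occur in the resulting sequence, in positions with sum $s$, then*

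$$
\widetilde Q_I\,Y_\alpha\,\nabla_r^B(n)=(-1)^{r(n-1)+s}\,2^r\,\widetilde Q_J,
$$

*where $J$ consists of the remaining parts of $I$. Otherwise the left side is zero.*

*Proof.* We list the changes to the argument above.

In Lemma 2 the tails are the same, and the heads are $\partial_0\cdots\partial_{r-a}$. The heads have $\binom{r+1}2$ letters in total and again send $[v_1,\ldots,v_r]$ to $[-v_r,\ldots,-v_1]$. Fact 1 holds in type $B_r$, with the additional positive roots $-x_i$. So the sum for $\nabla'$ in (1.3) now runs over all sign changes, and its denominator acquires the factor $(-1)^r\xi$.

With the new $p_j$, the numerator of $Y_\alpha$ is $\det(x_i^{\,n-p_j})$. The right side of (3.3) therefore becomes $(-1)^r\xi^dh(1/x_1,\ldots,1/x_r)$, with the same $d$. Accordingly we take

$$
H:=\sum_{\varepsilon\in\{\pm1\}^r}(\varepsilon_1\cdots\varepsilon_r)^d\,h(\varepsilon_1u_1,\ldots,\varepsilon_ru_r).
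$$

Every exponent of $u_i$ in $H\delta$ is at most $n+\ell$ and has the parity of $d$, so it is at most $n+\ell-1$. Hence Step 1 still holds.

In Step 4, we have $H(B)=h(B)$ if $0\notin B$, and $H(B)=(1+(-1)^d)\,h(B)$ if $0\in B$. So subsets containing $0$ contribute only when $n+\ell$ is odd, and every contributing subset carries the factor $2^r$.

As $r$ may be odd, five signs must be kept:

- $(-1)^r$ from the new denominator;
- $(-1)^{rd}$ from replacing the $1/x_i$ by the $t_i$ in $H$;
- $(-1)^{r(\ell+1)}$ from the formula for $K$ in (3.4);
- $(-1)^r$ from Lemma 4;
- $(-1)^r$ from the count $s(B)-r$ in Step 4.

Their product is $(-1)^{r(n-1)}$. Taking coefficients as in the proof of Theorem 7 finishes the argument. ∎
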